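# Delocalization time of a disordered interacting chain under a local measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study electrons in a chain of $N$ quantum dots whose first dot is watched by a detector. For arbitrary bounded levels and nearest-neighbor interactions, and for any number of electrons, we prove total delocalization within a time $\exp(CN\ln\ln N)$. For the Anderson model we find the exact exponent of this time, its dependence on the decoherence rate, and the electron distribution at intermediate exponential times.

PACS: 03.65.Yz, 72.15.Rn, 73.23.-b

Let $n$ spinless electrons, $1\le n\le N-1$, move along a row of $N$ quantum dots with the Hamiltonian

$$H=\sum_{j=1}^N E_jn_j+\sum_{j=1}^{N-1}\left(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j+U_jn_jn_{j+1}\right).\tag{1}$$

Here $n_j=c_j^\dagger c_j$, the tunneling amplitude is the unit of energy, and $E_j,U_j$ are real numbers of modulus at most $K$. A detector monitors the first dot with decoherence rate $\Gamma>0$, so that

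$$\dot\sigma=\mathcal L\sigma=-i[H,\sigma]-\frac\Gamma2[n_1,[n_1,\sigma]].\tag{2}$$

Gurvitz [1] derived this equation for one electron and a point-contact detector. He showed that $\sigma(t)\to1/N$ for every $\Gamma>0$, although random levels localize all eigenstates [2]. He expected the time required to grow exponentially with $N$ and to depend on $\Gamma$ and on the localization length, and he left this question open.

In this letter we take Eq. (2) as the model for every $n$ and prove three statements. Put $\mathcal N=\binom Nn$ and $\kappa=\Gamma+\Gamma^{-1}$. The delocalization time $t_d$ is the first time at which $\|\sigma(t)-1/\mathcal N\|_1\le1/2$ for all initial states.

First, $t_d$ is always finite. For $N\ge N_0(K)$ and *all* $E_j$, $U_j$, $n$ and $\Gamma$,

$$t_d\le\kappa\,(\ln N)^{500N}.\tag{3}$$

Second, consider the Anderson model, in which $U_j=0$ and the $E_j$ are independent, identically distributed and not constant. Their distribution may be discrete. Let $\nu$ be the density of states, $\Sigma$ its support, $\gamma(E)$ the Lyapunov exponent (inverse localization length), and $\gamma_*=\max_\Sigma\gamma$. Then, almost surely and uniformly in $n$ and $\Gamma$,

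$$t_d=\kappa\,\exp\left[2\gamma_*N+o(N)\right].\tag{4}$$

Third, let a single electron start in the first dot of the Anderson chain. Let $F_\tau$ project on the eigenstates with $|\psi(1)|^2\ge e^{-\tau N}$, and define

$$\Phi(x,\tau)=\int\min\left\{x,\frac{\tau}{2\gamma(E)}\right\}d\nu(E).$$

Almost surely, for fixed $\Gamma,\tau>0$ and $0\le x\le1$, with $t=e^{\tau N}$ and $N\to\infty$,

$$\left\|\sigma(t)-\frac{F_\tau}{\operatorname{Tr}F_\tau}\right\|_1\to0,\qquad
\frac12\left\|\sigma(t)-\frac1N\right\|_1\to1-\Phi(1,\tau),\qquad
\sum_{j\le xN}\sigma_{jj}(t)\to\frac{\Phi(x,\tau)}{\Phi(1,\tau)}.\tag{5}$$

We begin by reducing the upper bounds to a time-independent inequality. We write $|X|$, $\|X\|_2$ and $\|X\|_1$ for the operator, Hilbert–Schmidt and trace norms. Positive constants $C,c$ never depend on $N$ or $n$.

The operator $O^\perp=[n_1,[n_1,O]]$ is the part of $O$ that changes $n_1$, and $\|O^\perp\|_2=\|[n_1,O]\|_2$. For $O(t)=e^{t\mathcal L}O$, Eq. (2) gives

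$$\frac{d}{dt}\|O(t)\|_2^2=-\Gamma\,\|O(t)^\perp\|_2^2 .\tag{6}$$

Suppose that for some $M\ge1$, every traceless $O$ and every real $\mu$,

$$\|O\|_2\le M\left(\|[H,O]-\mu O\|_2+\|[n_1,O]\|_2\right).\tag{7}$$

Take $\|O\|_2=1$ and put $\rho=\|(\mathcal L+i\mu)O\|_2$. The real part of $\operatorname{Tr}O^\dagger(\mathcal L+i\mu)O$ gives $\Gamma\|O^\perp\|_2^2\le2\rho$. Also $\|[H,O]-\mu O\|_2\le\rho+\Gamma\|O^\perp\|_2/2$. The bracket in Eq. (7) is thus at most $\rho+2\sqrt{\kappa\rho}$, and so $\rho\ge1/(9\kappa M^2)$.

Wei's theorem [3] states that a Hilbert-space contraction semigroup whose generator obeys $\|(\mathcal L+i\mu)O\|\ge\Psi\|O\|$ for all real $\mu$ has norm at most $e^{\pi/2-\Psi t}$. We apply it to traceless operators. Since $\|X\|_1\le2^{N/2}\|X\|_2$, we obtain

$$t_d\le18N\kappa M^2 .\tag{8}$$

To estimate $M$, fix $O$ and $\mu$. Let $q(A)$ be the norm of $[A,O]$, and let $\delta$ be the bracket in Eq. (7). The following rules hold whether both are measured in the operator norm or in the Hilbert–Schmidt norm.

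If $|\mu|\ge2|H|+1$, the norm of $O$ is at most $\delta$. We therefore assume $|\mu|\le CN$. The Leibniz and Jacobi identities then give

$$q(AB)\le|A|\,q(B)+q(A)\,|B|,\qquad q([H,A])\le CN\,q(A)+2|A|\,\delta .\tag{9}$$

Let $H'$ be another Hamiltonian, and let $\delta'$ be the norm of $[H',O]-\mu O$. For $A(t)=e^{iH't}Ae^{-iH't}$, integrating the derivative of $e^{i\mu t}e^{-iH't}Oe^{iH't}$ shows that

$$[A(t),O]=e^{-i\mu t}\,e^{iH't}[A,O]\,e^{-iH't}+R,\tag{10}$$

where $R$ has norm at most $2|A||t|\delta'$. Finally, put $\Delta=[H',\cdot\,]$. If $f(\omega)=\int\hat f(t)e^{i\omega t}dt$, then $f(\Delta)A=\int\hat f(t)A(t)\,dt$.

We now prove Eq. (3), using the operator norm. Let $\mathcal M_k$ be the algebra of number-conserving operators on the first $k$ dots, normed on the Fock space of those dots. Define

$$d_k=\delta+\sup\{q(A):A\in\mathcal M_k,\ |A|\le1\},\qquad d_{N+1}=d_N.$$

This sequence is nondecreasing, and $d_1\le3\delta$. Averaging $uOu^\dagger$ over the unitaries of $\mathcal M_N$ gives zero, so $|O|\le d_N$.

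Choose $r$ with $(k-1)/2\le r\le k-1$. We claim that

$$d_k\le14\,d_{k-1}+6\max_{P,A}\big|P[A,O]P\big| .\tag{11}$$

Here $A$ is $c_r^\dagger c_k$ or its adjoint. The projector $P$ requires the dots $r+1,\dots,k-1$ to be either all empty or all filled.

To see this, average $uOu^\dagger$ over the unitaries of $\mathcal M_{k-1}$. The result $\bar O$ satisfies $|O-\bar O|\le d_{k-1}$ and commutes with $\mathcal M_{k-1}$. Hence, when the first $k-1$ dots contain $a$ electrons, it acts as $1\otimes O_a$, with $O_a$ an operator on the remaining dots. Let $\zeta$ be the largest norm among

$$c_kO_a-O_{a+1}c_k,\qquad c_k^\dagger O_{a+1}-O_ac_k^\dagger,\qquad 0\le a\le k-2 .$$

Writing $n_k$ as $c_k^\dagger c_k$, or as $1-c_kc_k^\dagger$ when $a=k-1$, we find $|[n_k,\bar O]|\le2\zeta$.

Now split an element of the unit ball of $\mathcal M_k$ into four blocks according to the value of $n_k$. The commutator of $\bar O$ with each diagonal block is at most $2\zeta$. Its commutator with each off-diagonal block is an orthogonal sum over $a$, of norm at most $\zeta$. Thus $d_k\le2d_{k-1}+6\zeta$.

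The operators $P[A,\bar O]P$ are likewise orthogonal sums of the expressions defining $\zeta$. An empty segment admits $0\le a\le r-1$, and a filled one admits $k-1-r\le a\le k-2$. These two ranges cover all $a$, so $\zeta\le\max|P[A,O]P|+2d_{k-1}$. This proves Eq. (11).

The simplest choice is $r=k-1$. The commutator $[n_{k-1},H]$ equals $c_{k-1}^\dagger c_k-c_k^\dagger c_{k-1}$ plus an element of $\mathcal M_{k-1}$ of norm at most one. Multiplying this difference by $n_{k-1}$ on the left or on the right isolates its two terms. Equations (9) and (11) then give $d_k\le CNd_{k-1}$, and so

$$d_k\le(CN)^k\delta .\tag{12}$$

This already shows that $t_d$ is finite. It loses a factor $N$ per dot, however, because the many-body bandwidth grows with $N$.

To avoid this loss we take $r=\lfloor k/2\rfloor$ and cross the whole segment in one step, using the fact that an electron moves freely through empty dots. It suffices to treat an empty segment and $A=c_r^\dagger c_k$. The adjoint follows on replacing $O$ by $O^\dagger$. A filled segment follows from $c_j\to(-1)^jc_j^\dagger$, which preserves the form of Eq. (1) up to a constant and replaces $K$ by $3K$.

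Let $H'$ be the Hamiltonian of the dots $r+1,\dots,N$ alone. Since $H-H'\in\mathcal M_{r+1}$, we have $\delta'\le CNd_{r+1}$. The operators $A_j=c_r^\dagger c_j$ with $j>r$ obey

$$A_{j+1}=-(\Delta+E_j)A_j-A_{j-1}-w_jA_j,\qquad w_j=U_{j-1}n_{j-1}+U_jn_{j+1}.$$

For $j=r+1$ the terms $A_{j-1}$ and $U_{j-1}n_{j-1}$ are absent.

Let $h_J$ be the restriction of the one-electron Hamiltonian $h$ to a block $J$ of dots. Put $D_J(E)=\det(E-h_J)$, with $D_\emptyset=1$, and $G_j(\omega)=D_{[j+1,k-1]}(-\omega)$. The recursion is solved by

$$A_k=G_r(\Delta)A_{r+1}-\sum_{j=r+1}^{k-1}G_j(\Delta)(w_jA_j).\tag{13}$$

The interaction terms act only if a second electron has entered the segment, and this takes time. Let $P_y$ project on the states with dots $r+1,\dots,y$ empty, so that $P=P_{k-1}$. Put $\pi_y(t)=|(1-P_y)e^{-iH't}P|$.

The only term of $H'$ that leads out of the range of $P_y$ is $c_y^\dagger c_{y+1}$, and it requires dot $y+1$ to be occupied. Duhamel's formula therefore gives $\pi_y(t)\le|\int_0^t\pi_{y+1}(s)\,ds|$ for $r<y<k$. As $\pi_k\le1$, we obtain the Lieb–Robinson-type [4] bound

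$$\pi_y(t)\le\frac{|t|^{k-y}}{(k-y)!}.$$

We have $[w_jA_j,O]=w_j[A_j,O]+[w_j,O]A_j$, with $P_{j+1}w_j=0$ and $A_jP_j=0$. With $m=k-1-j$, it follows that

$$\left|Pe^{iH't}[w_jA_j,O]e^{-iH't}P\right|\le C\frac{|t|^m}{m!}\,d_j+C\frac{|t|^{m+1}}{(m+1)!}\,d_{j+1}.\tag{14}$$

Next we need a filter that cuts off high frequencies and acts over a short time. Let $N$ be large, $p=\lceil\ln N\rceil$ and $\lambda\ge p$, and take

$$\chi(\omega)=\exp[-(\omega/\lambda)^{2p}].$$

Let $f=\chi G$, where $G$ is a polynomial with $|G(\omega)|\le(|\omega|+\lambda)^m$ and $m\le N$. This includes $G=G_j$ with $m=k-1-j$.

Consider the strip $|\operatorname{Im}\omega|\le\lambda/4p$, and write $z=\omega/\lambda$. For $|z|\ge1$ we have $\operatorname{Re}z^{2p}\ge|z|^{2p}/2$, and for $|z|\ge3$ this is at least $N|z|^2/2$. Hence $|f|\le e(4\lambda)^m$ for $|z|\le3$, and $|f|\le\lambda^me^{-|z|/2}$ for $|z|\ge3$. Shifting the Fourier contour gives $|\hat f(t)|\le C\lambda(4\lambda)^me^{-\lambda|t|/4p}$. Therefore, for every integer $l\ge0$,

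$$\int|\hat f(t)|\frac{|t|^l}{l!}\,dt\le Cp\,(4\lambda)^m\left(\frac{4p}{\lambda}\right)^l .\tag{15}$$

With $f_j=\chi G_j$, Eq. (13) becomes

$$A_k=(1-\chi)(\Delta)A_k+f_r(\Delta)A_{r+1}-\sum_{j=r+1}^{k-1}f_j(\Delta)(w_jA_j).$$

We estimate the three contributions to $|P[A_k,O]P|$ by Eqs. (10) and (15), first leaving out the remainders $R$.

Since $\chi(0)=1$, the first term is $-i\int dt\,\hat\chi(t)\int_0^t(\Delta A_k)(s)\,ds$. Here $\Delta A_k\in\mathcal M_{k+1}$ has norm at most $C$, so the contribution is at most $Cp^2d_{k+1}/\lambda$. The second term contributes at most $Cp(4\lambda)^{k-r}d_{r+1}$. By Eq. (14), the summand with $j=k-1-m$ contributes at most

$$Cp\,(16p)^m\left(d_{k-1-m}+\frac{4p}{\lambda}\,d_{k-m}\right).$$

The factor $\lambda^m$ has canceled in this expression, which is the purpose of the empty segment. The remainders add up to at most $Cp(4\lambda)^{k-r}\delta'$.

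Substituting in Eq. (11), we find a constant $C_1=C_1(K)\ge1$ such that

$$d_k\le C_1\left[N^2(4\lambda)^{k-r}d_{r+1}+\frac{p^2}{\lambda}\,d_{k+1}+p\sum_{m=1}^{k-1}(16p)^md_{k-m}\right].\tag{16}$$

This inequality contains $d_{k+1}$ and cannot be iterated. We apply it instead at the maximum of a weighted sequence. We may assume $\delta>0$, since otherwise Eq. (12) gives $O=0$. Put

$$\beta=100\ln p,\qquad \Lambda_j=(eN/j)^\beta,\qquad W_k=\Lambda_1\cdots\Lambda_k .$$

The $\Lambda_j$ decrease and are at least $p^{100}$, while $W_N\le e^{2\beta N}=p^{200N}$. Let $k$ maximize $d_k/W_k$ over $1\le k\le N$. Then

$$d_{k+1}\le\Lambda_kd_k,\qquad d_{k-m}\le\Lambda_k^{-m}d_k,\qquad d_{r+1}\le\frac{W_{r+1}}{W_k}\,d_k .$$

Suppose that $k\ge\sqrt N$, and choose $\lambda=4C_1p^2\Lambda_k$. For large $N$, each of the last two terms of Eq. (16) contributes at most $d_k/4$. What remains is

$$1\le2C_1N^2\Lambda_k\,(16C_1p^2)^k\prod_{j=r+2}^k(j/k)^\beta .$$

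At least $k/5$ of the factors have $j\le3k/4$, so the product is at most $p^{-5k}$. As $\Lambda_k\le(eN)^\beta$, the right side tends to zero with $N$, a contradiction.

Hence $k<\sqrt N$, and Eq. (12) gives

$$|O|\le d_N\le W_Nd_k\le p^{200N}(CN)^{\sqrt N}\delta .$$

Passing to Hilbert–Schmidt norms costs a factor $2^{N/2}$. Thus Eq. (7) holds with $M=(\ln N)^{240N}$ for large $N$, and Eq. (8) proves Eq. (3).

We turn to the Anderson model, for which we use the following known facts [5,6].

(i) The function $\gamma$ is continuous and positive on the real line. The set $\Sigma=[-2,2]+\operatorname{supp}E_1$ contains the spectrum of every $h_J$.

(ii) Let $\nu_j$ be the spectral measure of $h$ at dot $j$. By the ergodic theorem, $N^{-1}\sum_j\delta_{j/N}\otimes\nu_j$ almost surely converges weakly to $dx\,d\nu$.

(iii) For each $\varepsilon>0$, uniformly on compact sets of energies and for all long enough blocks,
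$$\operatorname{Prob}\left\{\big|\,|J|^{-1}\ln|D_J(E)|-\gamma(E)\big|\ge\varepsilon\right\}\le e^{-c|J|}.$$

(iv) Fix $\varepsilon>0$ and a compact interval of energies. Almost surely, for large $N$, we have $|D_J(E)|\le e^{|J|\gamma(E)+\varepsilon N}$ throughout the interval, for all $J=[1,j]$ or $[2,j]$ with $j\le N$.

Fact (iii), due to Tsay, is Lemma 2.3 of Ref. [6]. Fact (iv) is Theorem 5.1 there, whose proof covers any compact interval.

Let $\eta$ be smooth with compact support, and let $\gamma_\eta$ be the maximum of $\gamma$ on its support. Cover the support by finitely many short intervals. On each of them, (iv) bounds $D_J$, and Markov's inequality for polynomials bounds its first two derivatives at a cost polynomial in $N$. By Plancherel's identity, $f=\eta D_J$ therefore satisfies, for every $\varepsilon>0$ and large $N$,

$$\int(1+|t|)\,|\hat f(t)|\,dt\le e^{|J|\gamma_\eta+\varepsilon N}.\tag{17}$$

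For the upper bound in Eq. (4) we use Hilbert–Schmidt norms and take $r=1$. As in the derivation of Eq. (12), $q(c_1^\dagger c_2)$ and $q(c_2^\dagger c_1)$ are at most $CN\delta$, and so is $\delta'$.

Without interactions, Eq. (13) reads $c_1^\dagger c_k=G_1(\Delta)\,c_1^\dagger c_2$, and $c_1^\dagger c_2$ contains only frequencies in $-\Sigma$. We may thus multiply $G_1(\omega)$ by $\eta(-\omega)$, where $\eta=1$ on $\Sigma$ and $\gamma_\eta\le\gamma_*+\varepsilon$. Equations (10) and (17) give

$$q(c_1^\dagger c_k)\le CN\,e^{(\gamma_*+2\varepsilon)N}\delta .$$

The same holds for the adjoint. Up to a constant it holds for every $c_j^\dagger c_k$, since $c_j^\dagger c_k=[c_j^\dagger c_1,c_1^\dagger c_k]+\delta_{jk}n_1$ for $j,k\ge2$.

Every element of the group $U(N)$ acts on the electrons as $u=\exp(i\sum X_{jk}c_j^\dagger c_k)$ with $|X_{jk}|\le\pi$. Hence $q(u)\le\pi N^2\max q(c_j^\dagger c_k)$. This action is irreducible for fixed $n$, so the average of $uOu^\dagger$ vanishes and $\|O\|_2\le\max_uq(u)$. Thus $M\le e^{(\gamma_*+3\varepsilon)N}$, and Eq. (8) gives the upper bound.

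The lower bound and Eq. (5) require a count of the eigenstates that reach the detector. We claim that almost surely, for all $\theta>0$ and $0\le x<x'\le1$,

$$\limsup_{N\to\infty}\frac1N\sum_{xN<j\le x'N}(F_\theta)_{jj}\le\Phi(x',\theta)-\Phi(x,\theta).\tag{18}$$

Fix $\varepsilon>0$ and a dot $j\le(1-\varepsilon)N$. Call a normalized eigenstate of energy $E$ exceptional if $|\psi(1)|>e^{-j\gamma(E)+\varepsilon N}$. We show that such states have exponentially small total weight at $j$.

Let $\gamma_\pm$ be the extreme values of $\gamma$ on $[-K-2,K+2]$, and restrict energies to this interval. Exceptional states exist only if $j>\varepsilon N/\gamma_+$. Put $\alpha=\min(\varepsilon/2,\varepsilon/4\gamma_+)$, $\ell=\lfloor\alpha N\rfloor$ and $s=j-\ell-1$. Choose a step function $\bar\gamma$ with $\gamma\le\bar\gamma\le\gamma+\varepsilon/3$. Since $\psi(s+1)=D_{[1,s]}(E)\psi(1)$, every exceptional energy lies in

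$$\mathcal B=\left\{E:\ |D_{[1,s]}(E)|<e^{s\bar\gamma(E)-2\varepsilon N/3}\right\}.$$

This set consists of at most $CN$ intervals and depends only on $E_1,\dots,E_s$. By (iii) and Fubini's theorem, its length is at most $e^{-c_1N}$ for some $c_1>0$, except with exponentially small probability.

Condition on $E_1,\dots,E_s$, and let $I$ be one of these intervals, with midpoint $E$. The block $J=[j-\ell,j+\ell]$ is independent of the conditioning. Let $e_j$ be the state on dot $j$, and put $g=(E-h_J)^{-1}e_j$.

By Cramer's rule, $|g(y)|=|D_{J_-}D_{J_+}/D_J|$, where $J_\pm$ are the parts of $J$ on either side of the stretch between $y$ and $j$. Apply (iii) to the long blocks and $|D_{J_\pm}|\le C^{|J_\pm|}$ to the short ones. Except with exponentially small probability, this gives

$$|g(y)|\le e^{-\gamma_-|y-j|+\varepsilon'N}\quad(y\in J),\qquad \varepsilon'=\tfrac12\min(c_1,\alpha\gamma_-).$$

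Extend $g$ by zero. Then $e_j=(E-h)g+g(j-\ell)e_{j-\ell-1}+g(j+\ell)e_{j+\ell+1}$. Projecting on the energies in $I$, we get

$$\nu_j(I)^{1/2}\le e^{-c_1N}\|g\|+|g(j-\ell)|+|g(j+\ell)|\le e^{-cN}.$$

We sum over the intervals and apply the Borel–Cantelli lemma. Almost surely, for large $N$, the exceptional weight is then exponentially small at all these dots.

Any other eigenstate counted by $F_\theta$ has $2\gamma(E)j/N\le\theta+2\varepsilon$. Fact (ii), followed by $\varepsilon\to0$, proves Eq. (18).

If $\theta<2\gamma_*$, then $\Phi(1,\theta)<1$. By Eq. (18), for large $N$ the matrix $h$ has an eigenstate $\psi$ with $|\psi(1)|^2<e^{-\theta N}$. Likewise $h_{[2,N]}$ has an eigenstate $\phi$ with $|\phi(2)|^2<e^{-\theta(N-1)}$.

The occupations of these orbitals are almost conserved. Indeed, if $A$ is Hermitian and $\mathcal L^\dagger A=(\mathcal L^\dagger A)^\perp$, then Eq. (6) and the Cauchy–Schwarz inequality give

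$$\big|\operatorname{Tr}A\,[O(t)-O(0)]\big|\le\|\mathcal L^\dagger A\|_2\,\sqrt{t/\Gamma}\;\|O(0)\|_2 .\tag{19}$$

For the occupation $A$ of $\psi$, we have $\mathcal L^\dagger A=-\Gamma A^\perp/2$, with norm at most $\Gamma|\psi(1)|\sqrt{\mathcal N}$. For the occupation of $\phi$, we have $\mathcal L^\dagger A=i[c_1^\dagger c_2+c_2^\dagger c_1,A]$, with norm at most $2|\phi(2)|\sqrt{\mathcal N}$. Both operators change $n_1$, as required.

Take $O(0)=A-n/N$, for which $\|O(0)\|_2^2\ge\mathcal N/2N$. Each time interval $t_d$ at least halves the trace norm of a traceless Hermitian operator. Hence $\|O(Nt_d)\|_2\le2^{-N/2}\|O(0)\|_2\le\|O(0)\|_2/2$, and Eq. (19) yields

$$t_d\ge\max\left\{\frac{1}{8N^2\Gamma|\psi(1)|^2},\ \frac{\Gamma}{32N^2|\phi(2)|^2}\right\}.$$

Letting $\theta\to2\gamma_*$ completes the proof of Eq. (4).

It remains to prove Eq. (5). Now $n=1$ and $t=e^{\tau N}$, and constants may depend on $\Gamma$. For $\theta>\tau$, the projector $A=1-F_\theta$ commutes with $h$, and $\|A^\perp\|_2^2\le2A_{11}\le2Ne^{-\theta N}$. Equation (19) gives

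$$\operatorname{Tr}F_\theta\,\sigma(t)\to1 .\tag{20}$$

We complement this with a bound on the largest eigenvalue of the state,

$$\limsup_{N\to\infty}N\,|\sigma(t)|\le1/\Phi(1,\tau).\tag{21}$$

Put $X(s)=\sigma(s)-\sigma_{11}(s)\,1$ and $v(s)=X(s)e_1$. Then $|X|\le1$, and Eq. (6) gives $\int_0^\infty\|v\|^2ds\le1/2\Gamma$. By Eq. (2), $\dot X+i[h,X]$ has operator norm at most $C\|v\|$. Thus, for $s\ge|s'|$,

$$\|X(s)e^{ihs'}e_1\|\le\|v(s+s')\|+C\left|\int_s^{s+s'}\|v\|\right| .$$

For smaller $s$ the left side is at most one. Its $L^2(ds)$ norm on the positive half-line is therefore at most $C(1+|s'|)$. Since $\eta(h)e_j=(\eta D_{[1,j-1]})(h)\,e_1$, Eq. (17) shows that the $L^2(ds)$ norm of $X(s)\eta(h)e_j$ is at most $Ce^{j\gamma_\eta+\varepsilon N}$.

Choose $\tau'<\tau$ and finitely many real functions $\eta$ with $\sum\eta^2=1$ on $\Sigma$. Put $x_\eta=\min(1,\tau'/2\gamma_\eta)$ and

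$$S=\sum_\eta\ \sum_{j\le x_\eta N}\eta(h)\,e_je_j^\dagger\,\eta(h),\qquad b=1/\operatorname{Tr}S .$$

Then $0\le S\le1$. By (ii), the limit of $\operatorname{Tr}S/N$ is as close to $\Phi(1,\tau)$ as we wish, if $\tau'$ is close to $\tau$ and the supports are small.

From $\operatorname{Tr}\sigma S\le1$ we get $(\sigma_{11}-b)_+\le b\,|\operatorname{Tr}XS|$. The right side has $L^2(ds)$ norm at most $CNe^{\tau'N/2+\varepsilon N}$. With $\varepsilon<(\tau-\tau')/2$, the average of $(\sigma_{11}-b)_+$ over $[0,t]$ is thus at most $e^{-cN}$.

Let $V(s)=\exp[-(ih+\Gamma n_1/2)s]$ and $\varrho(s)=V(s)e_1e_1^\dagger V(s)^\dagger$. Equation (2) is equivalent to the renewal equation

$$\sigma(s)=\varrho(s)+\Gamma\int_0^s\sigma_{11}(s-s')\,\varrho(s')\,ds' .$$

Since $\Gamma\varrho=-d(VV^\dagger)/ds$, we have $\Gamma\int_0^\infty\varrho\,ds\le1$. Consequently $\sigma(s)\le b+Y(s)$, where $Y(s)\ge0$ and the average of $\operatorname{Tr}Y$ over $[0,t]$ is at most $N/\Gamma t+Ne^{-cN}$.

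At some time $s\le t$ we therefore have $|\sigma(s)|\le b+o(1/N)$. The evolution is positive and preserves the identity, so this bound persists until time $t$. This proves Eq. (21).

Equations (20) and (21) imply $\liminf\operatorname{Tr}F_\theta/N\ge\Phi(1,\tau)$ for every $\tau<\theta$. Together with Eq. (18), this gives $\operatorname{Tr}F_\theta/N\to\Phi(1,\theta)$. Moreover,

$$\left\|\sigma-\frac{F_\theta}{\operatorname{Tr}F_\theta}\right\|_1^2\le N\left\|\sigma-\frac{F_\theta}{\operatorname{Tr}F_\theta}\right\|_2^2\le N|\sigma|+\frac{N\,(1-2\operatorname{Tr}F_\theta\sigma)}{\operatorname{Tr}F_\theta}.$$

At time $t$, the upper limit of the right side is at most $1/\Phi(1,\tau)-1/\Phi(1,\theta)$. Since $F_\tau\le F_\theta$ and $\Phi$ is continuous, letting $\theta\to\tau$ proves the first limit in Eq. (5).

The second limit follows from $\frac12\|F_\tau/\operatorname{Tr}F_\tau-1/N\|_1=1-\operatorname{Tr}F_\tau/N$. The third follows because the bounds (18) on $[0,x]$ and $[x,1]$ add up to the full trace, so both are saturated.

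We stress that Eq. (3) assumes nothing about randomness, integrability or many-body localization. Equation (4) shows that its dependence on $\Gamma$ is correct, and that its exponent cannot be improved by more than a factor of order $\ln\ln N$. We have not determined whether that factor can be removed, and we have not optimized the number 500.

Equation (7) also constrains the closed chain. For large $N$, every traceless integral of motion in a sector of fixed $n$ satisfies $\|[n_1,O]\|_2\ge(\ln N)^{-240N}\|O\|_2$. Bounded nearest-neighbor interactions therefore cannot produce the factorially small tails of Stark localization.

Uniqueness of stationary states and control of spin chains from one end have been established before by generating the operator algebra site by site [7–9]. Those arguments give no rate, and Eq. (12) is their direct quantitative version. An explicit mixing bound for a spin chain with boundary noise, with a factorially growing constant, appears in Ref. [10]. Exponentially small Liouvillian gaps under boundary dephasing were found for the gapped XXZ chain in Ref. [11]. Frequency filters combined with Lieb–Robinson bounds go back to Hastings [12], and our weights $W_k$ follow the idea of Carleman estimates. The new step is the passage through an empty or filled segment, Eq. (16), which reduces the exponent from $N\ln N$ to $N\ln\ln N$.

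For noninteracting chains that exchange particles at the boundary, the role of the largest Lyapunov exponent was found perturbatively in Ref. [13]. The exponent $2\gamma_*$ was derived in Ref. [14] for the emptying of a lossy chain with uniformly distributed levels. Equation (4) treats a measurement, which removes no particles, and holds for every bounded nonconstant level distribution, uniformly in $n$ and $\Gamma$.

Logarithmic spreading under local noise was reported in Ref. [15]. Equal population of the eigenstates that reach the noisy site was predicted in Ref. [16] from a classical master equation. Equation (5) proves this picture for the full quantum dynamics of the end-monitored Anderson chain, including the energy dependence of the localization length.

In an array of quantum dots, these results imply that tuning the detector cannot remove the exponential delay. A weak detector slows delocalization by the factor $1/\Gamma$, and a strong one slows it by the Zeno factor $\Gamma$. Partial delocalization occurs much earlier than $t_d$, since by Eq. (5) the electron occupies the fraction $\Phi(1,\tau)$ of all states at time $e^{\tau N}$. A measurement of the charge profile against $\ln t$ would therefore give the distribution of localization lengths over the spectrum.

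[1] S. A. Gurvitz, Phys. Rev. Lett. **85**, 812 (2000); cond-mat/0002115.

[2] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[3] D. Wei, arXiv:1811.11904, Theorem 1.3.

[4] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[5] R. Carmona and J. Lacroix, *Spectral Theory of Random Schrödinger Operators* (Birkhäuser, Boston, 1990).

[6] S. Jitomirskaya and X. Zhu, arXiv:1803.10697.

[7] T. Prosen, arXiv:1205.3126.

[8] H. Yoshida, arXiv:2309.00335.

[9] X. Wang, D. Burgarth and S. Schirmer, arXiv:1202.1033.

[10] *Noise Placement and Global Mixing in Open Quantum Systems*, arXiv:2612.13133, Proposition 5.2.

[11] M. Žnidarič, Phys. Rev. E **92**, 042143 (2015).

[12] M. B. Hastings, Phys. Rev. B **69**, 104431 (2004).

[13] B. Zhou, X. Wang and S. Chen, arXiv:2201.02085.

[14] Y. Song, J. Chen, X. Yang, M. Xu, X.-P. Jiang and L. Pan, arXiv:2612.36939.

[15] T. L. M. Lezama and Y. Bar Lev, arXiv:2108.08861.

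[16] C. Ong, T. L. M. Lezama, R. Moessner and M. Haque, arXiv:2612.22596.
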